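\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\title{Localized Solutions of Semilinear Heat Equations:\\
A Quasiconvergence Criterion and the Planar Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of $u_t=\Delta u+f(u)$ on $\R^N$ which are localized, meaning that they decay at spatial infinity uniformly in time. Such a solution is quasiconvergent if all of its limit profiles are equilibria. Positive localized solutions are always quasiconvergent when $N=1$, while Pol\'a\v{c}ik and Yanagida gave counterexamples for every $N\geq3$.

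We treat the remaining dimension $N=2$. We prove that every nonnegative localized solution is quasiconvergent, provided that $f$ does not change sign on some interval $[0,\delta]$. This covers every real analytic $f$, and every $C^1$ function for which $0$ is an isolated zero. If $f\geq0$ near $0$, the solution must tend to zero. If $f\leq0$ near $0$, quasiconvergence holds in all dimensions, with no nondegeneracy condition.

Both results follow from a general criterion. It replaces finiteness of the energy by a condition on time averages over the $\omega$-limit set.
\end{abstract}

\section{Introduction}

The long time behavior of a gradient system is governed by its energy. For the semilinear heat equation
\begin{equation}\label{eq:heat}
u_t=\Delta u+f(u),\qquad x\in\R^N,\ t>0,\qquad f\in C^1(\R),\quad f(0)=0,
\end{equation}
this structure is only formal, because a bounded solution may have infinite energy. One can still ask whether compactness of the orbit in the uniform norm is enough to restore gradient behavior. The natural class for this question consists of the bounded solutions which are \emph{localized}, that is
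\begin{equation}\label{eq:loc}
\lim_{|x|\to\infty}\ \sup_{t\geq1}|u(x,t)|=0.
\end{equation}
No rate of decay is assumed. Such a solution is called \emph{quasiconvergent} if every uniform limit of $u(\cdot,t_n)$, $t_n\to\infty$, is an equilibrium.

Several methods have been used to study nonnegative solutions. When $f'(0)<0$ the limit profiles decay exponentially, and energy and symmetry arguments give convergence to a single equilibrium. See \cite{FP97,CPE99,BJP02}, and \cite{FoP11} for general localized solutions. Results for compactly supported initial data are obtained in \cite{DP15}. When $N=1$, intersection comparison gives quasiconvergence for every $f$; see \cite{MP16}.

In contrast, Pol\'a\v{c}ik and Yanagida \cite{PY14} constructed, for each $N\geq3$, a nonlinearity and a positive localized solution whose $\omega$-limit set is infinite and contains only one equilibrium. These results leave out the plane, where to our knowledge the question has remained open. The closest general result for $N=2$ is due to Gallay and Slijep\v{c}evi\'c \cite{GS01,GS15}, who showed that every bounded solution spends most of its time near equilibria, in the locally uniform topology. This does not exclude infinitely many, increasingly rare, excursions away from them.

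We show that there are no such excursions for nonnegative localized solutions in the plane, as long as $f$ keeps one sign on some interval $[0,\delta]$. Nothing is required of the order of vanishing of $f$ at $0$, or of its behavior away from $0$. In particular the planar question has a positive answer for all real analytic nonlinearities. If $f$ changes sign in every right neighborhood of $0$ we obtain only the weaker Theorem~\ref{thm:plane}, (c), and we do not decide quasiconvergence in that case.

The proof is based on time averages. On a time window of length $T$ we cut off the energy at distance $\sqrt T$. We show that the energy in the tail is small on average, so that the truncated energy can increase only slightly during the window. The invariant measures of the $\omega$-limit set then force the truncated energy to come close, in every window, to the energy of an equilibrium. If those energies form a nowhere dense set, the small increases cannot accumulate.

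Section~\ref{sec:main} fixes notation and states the results. Section~\ref{sec:abs} proves the general criterion. Section~\ref{sec:app} verifies its hypotheses, first when $f\geq0$ near $0$ and then when $f\leq0$ near $0$. An elementary lemma of Sard type is recalled in the Appendix.

\section{Notation, preliminaries and statement of the main results}\label{sec:main}

Throughout, $N\geq2$ and $u$ is a bounded localized classical solution of \eqref{eq:heat}. We write $B_R$ for the open ball of radius $R$ about the origin. We let $\Omega$ be the $\omega$-limit set of $u$ in $C_0(\R^N)$, and $\Eq$ the set of equilibria contained in $\Omega$. Quasiconvergence means that $\Omega=\Eq$.

We recall some standard consequences of \eqref{eq:loc} and parabolic regularity. The set $\Omega$ is nonempty, compact and connected. It is bounded in $C^{2,1/2}(\R^N)$, so its topology is also that of $C^2_{\rm loc}$. Equation \eqref{eq:heat} defines a continuous semiflow on $\Omega$. Let $\UU$ be the set of solutions $U$ defined for all $t\in\R$ with values in $\Omega$. Every sequence $t_n\to\infty$ has a subsequence along which $u(\cdot,t_n+\cdot)$ converges in $C^{2,1}_{\rm loc}$ to an element of $\UU$. In particular every $v\in\Omega$ equals $U(0)$ for such a limit $U$.

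Put
\[
W(s)=-\int_0^sf(\sigma)\,d\sigma,\qquad e(v)=\tfrac12|\nabla v|^2+W(v),\qquad E(v)=\int_{\R^N}e(v)\,dx,
\]
the last whenever the integral converges absolutely. For any solution $U$ and any compactly supported Lipschitz function $\zeta$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int\zeta^2e(U)
=-\int\zeta^2U_t^2-2\int\zeta U_t\nabla\zeta\cdot\nabla U
\leq-\frac12\int\zeta^2U_t^2+2\int|\nabla\zeta|^2|\nabla U|^2.
\end{equation}
We will use the cutoffs $\zeta_T(x)=\min\{1,(2-|x|/\sqrt T)_+\}$ and the quantities
\[
E_T(v)=\int\zeta_T^2\,e(v)\,dx,\qquad
\tau_{R,T}(v)=\int_{R<|x|<2\sqrt T}\big(|\nabla v|^2+|W(v)|\big)\,dx .
\]

\begin{Def}\label{def:tails}
We say that $\Omega$ has \emph{small tails in the mean} if for every $\eta>0$ there is $R>0$ such that, for all sufficiently large $T$,
\begin{equation}\label{eq:tails}
\frac1T\int_0^T\tau_{R,T}(U(t))\,dt\leq\eta\qquad\text{for every }U\in\UU .
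\end{equation}
\end{Def}

Applying \eqref{eq:tails} to an equilibrium and letting $T\to\infty$ gives
\begin{equation}\label{eq:eqtails}
\int_{|x|>R}\big(|\nabla\varphi|^2+|W(\varphi)|\big)\,dx\leq\eta\qquad\text{for every }\varphi\in\Eq .
\end{equation}
Thus, if $\Omega$ has small tails in the mean, $E$ is finite and continuous on the compact set $\Eq$, and $\Sigma:=E(\Eq)$ is compact.

Our first result is the general criterion. It makes no assumption on the sign of $u$.

\begin{Thm}\label{thm:abs}
Suppose that $\Omega$ has small tails in the mean and that $\Sigma$ has empty interior. Then $u$ is quasiconvergent.
\end{Thm}

The second result concerns the plane.

\begin{Thm}\label{thm:plane}
Let $N=2$ and let $u\geq0$ be a bounded localized solution of \eqref{eq:heat}.
\begin{itemize}
\item[(a)] If $f\geq0$ on $[0,\delta]$ for some $\delta>0$, then $\|u(t)\|_\infty\to0$ as $t\to\infty$.
\item[(b)] If $f$ does not change sign on $[0,\delta]$ for some $\delta>0$, then $u$ is quasiconvergent.
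\item[(c)] For arbitrary $f$, either $\|u(t)\|_\infty\to0$, or else $\liminf_{t\to\infty}\|u(t)\|_\infty>0$ and $\Omega$ contains a positive equilibrium.
\end{itemize}
\end{Thm}

One half of (b) does not depend on the dimension.

\begin{Thm}\label{thm:neg}
Let $N\geq2$, and suppose that $f\leq0$ on $[0,\delta]$ for some $\delta>0$. Then every bounded localized solution $u\geq0$ of \eqref{eq:heat} is quasiconvergent. Moreover, either $\Omega=\{0\}$, or each element of $\Omega$ is positive and radially symmetric about some point.
\end{Thm}

\begin{Rmk}
\mbox{}
\begin{itemize}
\item[(i)] By \cite{FoP11}, Theorem~\ref{thm:neg} is known when $f'(0)<0$. The new case is $f'(0)=0$, where no exponential decay is available.
\item[(ii)] Among nonlinearities with an isolated zero at the origin, a nonnegative localized solution can therefore fail to be quasiconvergent only if $N\geq3$ and $f>0$ just to the right of $0$.
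\item[(iii)] By Theorem~\ref{thm:plane}, (c), in the plane $\Omega$ never contains an orbit homoclinic to $0$, whatever $f$ may be. For supercritical powers in dimensions $N\geq3$, such orbits were found in \cite{FY11}.
\end{itemize}
\end{Rmk}

\section{Proof of the general criterion}\label{sec:abs}

We first identify the invariant measures on $\Omega$. For $N=2$ the next lemma is essentially due to Gallay and Slijep\v{c}evi\'c \cite{GS01,GS15}.

\begin{Lem}\label{lem:meas}
Suppose that $N=2$, or that $\Omega$ has small tails in the mean. Then every invariant Borel probability measure on $\Omega$ is carried by $\Eq$. Consequently $\Eq\neq\emptyset$, and for every open set $\mathcal O\subset\Omega$ containing $\Eq$,
\begin{equation}\label{eq:fraction}
\lim_{T\to\infty}\ \sup_{U\in\UU}\ \frac1T\,\big|\{t\in[0,T]:U(t)\notin\mathcal O\}\big|=0 .
\end{equation}
\end{Lem}

\begin{proof}
Let $\mu$ be invariant. Integrating \eqref{eq:energy} over $0\leq t\leq1$ and then against $\mu$, we get
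\[
\int_\Omega\int\zeta^2\big(\Delta v+f(v)\big)^2\,dx\,d\mu(v)\leq4\int_\Omega\int|\nabla\zeta|^2|\nabla v|^2\,dx\,d\mu(v).
\]
If $N=2$, take $\zeta=\min\{1,(2-\log|x|/\log n)_+\}$. Then $\int|\nabla\zeta|^2=2\pi/\log n$, so the right side tends to $0$ as $n\to\infty$. If $\Omega$ has small tails in the mean, take $\zeta=\zeta_T$. For large $T$ the right side is at most $4T^{-1}\int\tau_{R,T}\,d\mu$, which is at most $4\eta/T$ by invariance and \eqref{eq:tails}. In both cases $\Delta v+f(v)=0$ for $\mu$-almost every $v$.

Now let $U_n\in\UU$ and $T_n\to\infty$. The time averages $T_n^{-1}\int_0^{T_n}\delta_{U_n(t)}\,dt$ have weak limit points, since $\Omega$ is compact. By the Krylov--Bogoliubov argument each limit point is invariant. Hence $\Eq\neq\emptyset$. Each limit point also gives zero mass to the closed set $\Omega\setminus\mathcal O$, and \eqref{eq:fraction} follows.
\end{proof}

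\subsection*{Proof of Theorem~\ref{thm:abs}:}

The argument adapts a known principle: a Lyapunov function whose critical values have empty interior is constant on internally chain transitive sets; see \cite[Proposition 6.4]{Be99}. Here we have only approximate Lyapunov functions, and they are useful only at certain times.

Suppose that $\Omega\neq\Eq$. Then there are $c>0$, $\rho>0$ and $s_n\to\infty$ such that
\begin{equation}\label{eq:events}
\int_{s_n}^{s_n+1}\!\!\int_{B_\rho}u_t^2\,dx\,dt\geq2c\qquad\text{for every }n .
\end{equation}
Divide $\R$ into intervals of length $c/8$. Only finitely many of them meet $\Sigma$, and each contains an open interval that misses $\Sigma$. So there is $\gamma\in(0,c/4)$ such that every interval of length $c/4$ contains an open interval of length $\gamma$ disjoint from $\Sigma$. Fix $\eta>0$ with $24\eta<\gamma$, and let $R$ be given by Definition~\ref{def:tails}.

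\medskip\noindent{\bf Step 1: Good times occur in every window.}
By \eqref{eq:eqtails}, the open set
\[
\mathcal O=\Big\{v\in\Omega:\ \dist\Big(\int_{B_R}e(v)\,dx,\ \Sigma\Big)<2\eta\Big\}
\]
contains $\Eq$. Fix $T>\max\{1,R^2,\rho^2\}$ so large that \eqref{eq:tails} holds and the supremum in \eqref{eq:fraction} is less than $1/3$. By Chebyshev's inequality, every $U\in\UU$ then has a time $t\in[0,T]$ at which $U(t)\in\mathcal O$ and $\tau_{R,T}(U(t))\leq3\eta$. At this time $\dist(E_T(U(t)),\Sigma)<5\eta$.

Write $h(t)=E_T(u(t))$, and call $t$ \emph{good} if $\dist(h(t),\Sigma)<6\eta$. There is $t_0$ such that, for all $t\geq t_0$,
\begin{equation}\label{eq:window}
[t,t+T]\text{ contains a good time},\qquad\text{and}\qquad\int_t^{t+T}\tau_{R,T}(u(s))\,ds\leq2\eta T .
\end{equation}
Indeed, if one of these failed along a sequence $t_n\to\infty$, a limit $U\in\UU$ of $u(\cdot,t_n+\cdot)$ would violate the previous paragraph or \eqref{eq:tails}.

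\medskip\noindent{\bf Step 2: A gap of $\Sigma$ cannot be crossed upward.}
We have $|\nabla\zeta_T|^2=1/T$ on $\sqrt T<|x|<2\sqrt T$, and $\nabla\zeta_T=0$ elsewhere. So \eqref{eq:energy} and \eqref{eq:window} give
\begin{equation}\label{eq:almost}
h(t_2)+\frac12\int_{t_1}^{t_2}\!\!\int_{B_\rho}u_t^2\,dx\,dt\leq h(t_1)+12\eta,\qquad t_0\leq t_1\leq t_2\leq t_1+3T .
\end{equation}
Let $(a,a+\gamma)$ be disjoint from $\Sigma$, and let $t_1\geq t_0$ be a good time with $h(t_1)<a+6\eta$. If $t_2\in[t_1,t_1+3T]$ is good, then
\[
h(t_2)<a+18\eta<a+\gamma-6\eta .
\]
Any point of $\Sigma$ within $6\eta$ of $h(t_2)$ is therefore at most $a$, and so $h(t_2)<a+6\eta$. By \eqref{eq:window} and induction, $h<a+6\eta$ at every good time after $t_1$.

\medskip\noindent{\bf Step 3: Conclusion.}
Passing to a subsequence, assume that $s_1\geq t_0+T$ and $s_{n+1}\geq s_n+3T$. Choose good times $t_n^-\in[s_n-T,s_n]$ and $t_n^+\in[s_n+1,s_n+1+T]$. By \eqref{eq:events} and \eqref{eq:almost},
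\[
h(t_n^+)\leq h(t_n^-)-c+12\eta\leq h(t_n^-)-c/2 .
\]
The interval $[h(t_n^+),h(t_n^+)+c/4]$ contains an interval $(a,a+\gamma)$ disjoint from $\Sigma$. Step 2 now yields
\[
h(t_{n+1}^-)<a+6\eta\leq h(t_n^+)+c/4\leq h(t_n^-)-c/4 .
\]
Hence $h(t_n^-)\to-\infty$. This is impossible, since these times are good and $\Sigma$ is bounded. \qed

\section{Application to nonnegative solutions}\label{sec:app}

From now on $u\geq0$. Given $\delta>0$ as in the theorems, we fix $R_0\geq1$ such that
\begin{equation}\label{eq:R0}
0\leq v(x)<\delta\qquad\text{for all }v\in\Omega,\ |x|\geq R_0 .
\end{equation}
By the strong maximum principle every nonzero element of $\Eq$ is positive. Constants $C$ below do not depend on $T$ or on $U\in\UU$.

\subsection{Nonlinearities which are nonnegative near zero}

\begin{Prop}\label{prop:pos}
Let $N=2$ and $f\geq0$ on $[0,\delta]$. Then $\Eq=\{0\}$ and $\Omega$ has small tails in the mean.
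\end{Prop}

\begin{proof}
{\bf Step 1: The equilibria.}
A positive $\varphi\in\Eq$ would be superharmonic in $|x|>R_0$. Let $m>0$ be its minimum on $|x|=R_0$. Comparison on large annuli gives $\varphi(x)\geq m-\epsilon\log(|x|/R_0)$ for $|x|\geq R_0$ and every $\epsilon>0$. This contradicts the decay of $\varphi$. By Lemma~\ref{lem:meas} we conclude that $\Eq=\{0\}$ and that, for each $\epsilon>0$,
\begin{equation}\label{eq:rare}
\big|\{t\in[0,T]:\|U(t)\|_\infty\geq\epsilon\}\big|=o(T)\qquad\text{uniformly in }U\in\UU .
\end{equation}

\medskip\noindent{\bf Step 2: The gradient term.}
Let $0<\epsilon\leq\delta$ and $\zeta=\zeta_{16T}$. Since $(\epsilon-U)_+f(U)\geq0$,
\begin{align*}
\frac12\frac{d}{dt}\int\zeta^2(\epsilon-U)_+^2
&\leq-\int_{\{U<\epsilon\}}\zeta^2|\nabla U|^2+2\int\zeta(\epsilon-U)_+\nabla\zeta\cdot\nabla U\\
&\leq-\frac12\int_{\{U<\epsilon\}}\zeta^2|\nabla U|^2+2\epsilon^2\int|\nabla\zeta|^2 .
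\end{align*}
In the plane $\int\zeta^2\leq CT$ and $\int|\nabla\zeta|^2=3\pi$. Therefore
\[
\int_0^T\!\!\int_{\{U<\epsilon\}}\zeta^2|\nabla U|^2\,dx\,dt\leq C\epsilon^2T,
\]
with $C$ independent of $\epsilon$. The set $\{U(t)\geq\epsilon\}$ lies in a ball depending only on $\epsilon$. By \eqref{eq:rare} it is empty outside a set of times of measure $o(T)$. Since $\nabla U$ is uniformly bounded and $\epsilon$ is arbitrary,
\begin{equation}\label{eq:grad}
\lim_{T\to\infty}\ \sup_{U\in\UU}\ \frac1T\int_0^T\!\!\int_{B_{4\sqrt T}}|\nabla U|^2\,dx\,dt=0 .
\end{equation}

\medskip\noindent{\bf Step 3: The potential term.}
We claim that $E(\psi)\geq0$ whenever $\psi$ is Lipschitz, has compact support, and satisfies $0\leq\psi\leq v$ for some $v\in\Omega$.

Take $U\in\UU$ with $U(0)=v$, and a ball $B$ containing the support of $\psi$. Let $w$ solve \eqref{eq:heat} in $B$ with zero boundary values and $w(0)=\psi$. Then $0\leq w\leq U$, so $w$ is global, and its energy is nonincreasing. By \eqref{eq:rare} there are $t_n\to\infty$ with $\|U(t_n)\|_\infty\to0$. Thus $E(\psi)\geq\int_BW(w(t_n))\,dx\to0$, which proves the claim.

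We apply this to $\psi=\zeta_{4T}v$. Since $W\leq0$ on $[0,\delta]$, the positive part $W(\psi)_+$ vanishes outside $B_{R_0}$. It is also bounded by $C\|v\|_\infty^2$. Hence
\begin{align*}
\int_{B_{2\sqrt T}}|W(v)|\leq\int|W(\psi)|&=2\int W(\psi)_+-\int W(\psi)\\
&\leq C\|v\|_\infty^2+\frac12\int|\nabla\psi|^2
\leq C\|v\|_\infty^2+\int_{B_{4\sqrt T}}|\nabla v|^2 .
\end{align*}
Put $v=U(t)$ and average over $[0,T]$. By \eqref{eq:rare} and \eqref{eq:grad} the result tends to $0$ uniformly in $U$. Together with \eqref{eq:grad} this gives \eqref{eq:tails}.
\end{proof}

\subsection{Nonlinearities which are nonpositive near zero}\label{sec:neg}

In this subsection $N\geq2$ and $g:=-f\geq0$ on $[0,\delta]$. Thus $W$ is nonnegative and nondecreasing on $[0,\delta]$. When $N=2$ we assume in addition that $W>0$ on $(0,\delta]$. If this fails then $f$ vanishes identically near $0$, and Proposition~\ref{prop:pos} applies.

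We do not assume that $g$ is monotone, so the usual maximum principle near infinity is not available. We use dilations in its place. Set $\Gamma(r)=\int_1^r\rho^{1-N}\,d\rho$.

\subsubsection{A radial barrier and the tail estimate}

\begin{Lem}\label{lem:barrier}
There is a continuous function $V:[1,\infty)\to[0,\delta]$ with $V(1)=\delta$ and $V(\infty)=0$, strictly decreasing where it is positive, with the following properties.
\begin{itemize}
\item[(i)] $\int_{|x|>1}W(V(|x|))\,dx<\infty$ and $W(V(\rho))\leq C\rho^{-2}$. If $N\geq3$, then $V(\rho)\leq C\rho^{2-N}$.
\item[(ii)] $v(x)\leq V(|x|/R_0)$ for all $v\in\Omega$ and $|x|\geq R_0$.
\item[(iii)] If $\varphi$ is any translate of a nonzero element of $\Eq$, there is $K\geq1$ such that
\[
V(K|x|)\leq\varphi(x)\leq V(|x|/K)\qquad\text{for }|x|\geq K .
\]
\end{itemize}
\end{Lem}

\begin{proof}
{\bf Step 1: Shooting.}
For $q>0$ let $V_q$ solve
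\[
(r^{N-1}V_q')'=r^{N-1}g(V_q),\qquad V_q(1)=\delta,\quad V_q'(1)=-q,
\]
on the maximal interval $[1,b_q)$ where $V_q>0$ and $V_q'<0$. Let $s_q$ be the limit of $V_q$ at $b_q$. If $b_q<\infty$, put $V_q=s_q$ on $[b_q,\infty)$.

As in the separation arguments of \cite{PS83}, we use the height as the independent variable. For $s\in(s_q,\delta]$ let $r_q(s)$ be the inverse of $V_q$, and let $p_q(s)>0$ be the value of $-r^{N-1}V_q'(r)$ at $r=r_q(s)$. Then
\begin{equation}\label{eq:ode}
\Gamma(r_q(s))=\int_s^\delta\frac{d\sigma}{p_q(\sigma)},\qquad
p_q(s)^2=q^2-2\int_s^\delta r_q(\sigma)^{2N-2}g(\sigma)\,d\sigma .
\end{equation}
In particular $p_q$ is nondecreasing in $s$.

Let $q'>q$. As long as $p_{q'}>p_q$ on $[s,\delta]$, the equations \eqref{eq:ode} give
\begin{equation}\label{eq:mono}
r_{q'}(s)\leq r_q(s),\qquad p_{q'}(s)^2-p_q(s)^2\geq q'^2-q^2 .
\end{equation}
By continuation, $s_{q'}\leq s_q$ and \eqref{eq:mono} holds on $(s_q,\delta]$. So $I=\{q:s_q>0\}$ is an initial segment of $(0,\infty)$. It is bounded. Indeed, for large $q$ we have $p_q\geq q/2$ as long as $r_q\leq2$, and then $\Gamma(r_q)\leq2\delta/q<\Gamma(2)$, so that $s_q=0$.

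Next, if $s_q=0$, then \eqref{eq:ode} implies for every $s\in(0,\delta]$ that
\begin{equation}\label{eq:kappa}
p_q(s)\,r_q(s)^{2-N}\geq\kappa(s):=
\begin{cases}\sqrt{2W(s)},&N=2,\\ (N-2)s,&N\geq3.\end{cases}
\end{equation}
For $N=2$ this follows from the second equation and $r_q\geq1$. For $N\geq3$ it follows from $\Gamma(\infty)-\Gamma(r_q(s))\geq s/p_q(s)$. Taking $s=\delta$ shows that all small $q$ belong to $I$.

If $q\in I$, the left side of \eqref{eq:kappa} tends to $0$ as $s\downarrow s_q$. To see this, note that $p_q\to0$ if $b_q<\infty$, and also if $b_q=\infty$ and $N=2$, by the first equation in \eqref{eq:ode}. In the remaining case $r_q^{2-N}\to0$. Thus \eqref{eq:kappa} fails at some $s>s_q$. By continuous dependence it fails for nearby values of $q$ too, so $I$ is open.

We conclude that $I=(0,q_*)$ with $0<q_*<\infty$, and we set $V=V_{q_*}$. Then $V(\infty)=0$. By continuous dependence and monotonicity in $r$, we have $V_q\to V$ pointwise as $q\to q_*$. For $q<q_*$ the function $V_q$ is $C^{1,1}$ and bounded below by $s_q>0$. For $q>q_*$, \eqref{eq:mono} gives $\int_0^\delta d\sigma/p_q<\Gamma(\infty)$, so $V_q$ has compact support.

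Write $r(s)=r_{q_*}(s)$. By \eqref{eq:ode}, $\int_0^\delta r^{2N-2}g\,ds\leq q_*^2/2$. The first two claims in (i) follow, since
\[
\int_{|x|>1}W(V(|x|))\,dx\leq|B_1|\int_0^\delta r^Ng\,ds,\qquad
\rho^2W(V(\rho))\leq\int_0^{V(\rho)}r^2g\,ds .
\]
The third follows from $|V'(\rho)|\leq q_*\rho^{1-N}$.

\medskip\noindent{\bf Step 2: The upper bound.}
We use Serrin's sweeping method. Fix $q<q_*$. For $\lambda\geq R_0$ put $Z_\lambda(x)=V_q(|x|/\lambda)$ on $|x|\geq\lambda$. Since $g\geq0$ and $\lambda\geq1$, we have $\Delta Z_\lambda\leq g(Z_\lambda)$.

Let $\Lambda$ be the set of $\lambda\geq R_0$ such that $v(x)\geq Z_\lambda(x)$ for some $v\in\Omega$ and some $|x|\geq\lambda$. Such points $x$ lie in a fixed ball, because $Z_\lambda\geq s_q$. Hence $\Lambda$ is compact.

Suppose that $\Lambda\neq\emptyset$, and let $\lambda=\max\Lambda$. Then every element of $\Omega$ lies below $Z_\lambda$ on $|x|\geq\lambda$, and some $v\in\Omega$ touches $Z_\lambda$. By \eqref{eq:R0} the contact point is not on $|x|=\lambda$. Choose $U\in\UU$ with $U(0)=v$. The difference $Z_\lambda-U$ is a nonnegative supersolution of a linear heat equation with bounded potential. The strong maximum principle gives $v=Z_\lambda$ on $|x|>\lambda$, which contradicts \eqref{eq:R0}. So $\Lambda=\emptyset$. Taking $\lambda=R_0$ and $q\uparrow q_*$ proves (ii).

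\medskip\noindent{\bf Step 3: The lower bound.}
Let $\varphi\in\Eq$ be nonzero. Then $\max\varphi>\delta$, since otherwise $\varphi$ would be positive, subharmonic and decaying. Choose $x_0$ and $\rho\in(0,1]$ with $\varphi>\delta$ on $|x-x_0|\leq\rho$.

Fix $q>q_*$. For $0<\lambda\leq\rho$ put $Z_\lambda(x)=V_q(|x-x_0|/\lambda)$ on $|x-x_0|\geq\lambda$. Now $\Delta Z_\lambda\geq g(Z_\lambda)$ on the annulus where $0<Z_\lambda<\delta$, and $\varphi>Z_\lambda$ on both boundary spheres. For small $\lambda$ we have $\varphi>Z_\lambda$ everywhere. The strong maximum principle excludes a first contact, so $\varphi>Z_\rho$. Letting $q\downarrow q_*$ gives $\varphi(x)\geq V(|x-x_0|/\rho)$ for $|x-x_0|\geq\rho$. Combining this with (ii) and taking $K$ large proves (iii).
\end{proof}

\begin{Prop}\label{prop:negtails}
The set $\Omega$ has small tails in the mean.
\end{Prop}

\begin{proof}
For $|x|\geq R_0$ and $v\in\Omega$ we have $0\leq W(v(x))\leq W(V(|x|/R_0))$, and the right side is integrable. This takes care of the potential term.

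For the gradient term, let $R\geq2R_0$ and set
\[
\sigma(R)=\sup\{|x|^{N-2}v(x)^2:\ v\in\Omega,\ |x|\geq R/2\}.
\]
By Lemma~\ref{lem:barrier}, $\sigma(R)\to0$ as $R\to\infty$. Let $\chi$ be the radial, piecewise linear cutoff which equals $1$ on $R\leq|x|\leq2\sqrt T$ and vanishes outside $R/2\leq|x|\leq4\sqrt T$. On its support $U_t\leq\Delta U$. Multiplying by $\chi^2U$ and integrating, we obtain
\[
\int_0^T\!\!\int\chi^2|\nabla U|^2\leq\int\chi^2U(0)^2+4\int_0^T\!\!\int U^2|\nabla\chi|^2\leq C\sigma(R)\,T,
\]
where $C$ depends only on $N$.
\end{proof}

\subsubsection{Symmetry of the equilibria}

If $f$ is nonincreasing near $0$, positive decaying equilibria are radial by the moving plane theorem of Li and Ni \cite{LN93}. Under our sign condition alone we use Brock's continuous Steiner symmetrization. The following facts are taken from \cite{Br00}.

\begin{Prop}[Brock]\label{prop:brock}
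Fix a direction. Continuous Steiner symmetrization in this direction assigns to each nonnegative Lipschitz function $v$ with support in $\overline B_\rho$ a family $v^\theta$, $\theta\geq0$, of nonnegative Lipschitz functions with support in $\overline B_\rho$, such that:
\begin{itemize}
\item[(a)] $v^\theta$ and $v$ are equimeasurable, and $(k\circ v)^\theta=k\circ v^\theta$ for every nondecreasing Lipschitz $k$ with $k(0)=0$;
\item[(b)] $\|v^\theta-v\|_\infty\leq\operatorname{Lip}(v)\,\rho\,\theta$;
\item[(c)] $\int|\nabla v^\theta|^2\leq\int|\nabla v|^2$.
\end{itemize}
Suppose further that $v$ is $C^1$ on $\{0<v<\max v\}$, and that for every direction
\[
D(v):=\limsup_{\theta\downarrow0}\frac1\theta\Big(\int|\nabla v|^2-\int|\nabla v^\theta|^2\Big)=0 .
\]
Then $\{0<v<\max v,\ \nabla v\neq0\}$ is a union of open annuli, on each of which $v$ is radial.
\end{Prop}

\begin{Lem}\label{lem:sym}
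Every nonzero $\varphi\in\Eq$ is radially symmetric about some point of $B_{R_0}$.
\end{Lem}

\begin{proof}
{\bf Step 1: An estimate on low level sets.}
Since $\varphi>0$, Lemma~\ref{lem:barrier} shows that $V>0$. Its inverse $r(\epsilon)$ therefore tends to $\infty$ as $\epsilon\downarrow0$. By part (iii) of that lemma, for small $\epsilon$,
\begin{equation}\label{eq:round}
B_{r(\epsilon)/K}\subset\{\varphi>\epsilon\}\subset\{\varphi\geq\epsilon\}\subset\overline B_{Kr(\epsilon)} .
\end{equation}
Put $v_\epsilon=(\varphi-\epsilon)_+$. By Kato's inequality,
\[
\Delta v_\epsilon=-f(\varphi)\mathbf 1_{\{\varphi>\epsilon\}}+\nu_\epsilon,
\]
where $\nu_\epsilon\geq0$ is a measure carried by $\{\varphi=\epsilon\}$. Its total mass is $m_\epsilon=\int_{\{\varphi>\epsilon\}}f(\varphi)\,dx$. With $L_\epsilon=\max_{\{\varphi=\epsilon\}}|\nabla\varphi|$, we claim that
\begin{equation}\label{eq:small}
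r(\epsilon)\,L_\epsilon\,m_\epsilon\to0\qquad\text{as }\epsilon\downarrow0 .
\end{equation}
The function $M(\rho)=\int_{B_\rho}f(\varphi)\,dx$ is nonincreasing for $\rho\geq R_0$. By \eqref{eq:round}, $m_\epsilon\leq M(r(\epsilon)/K)$ for small $\epsilon$.

Suppose first that $N\geq3$. Then $m_\epsilon$ is bounded, so it suffices to show that $|x||\nabla\varphi(x)|\to0$. If $f'(0)<0$, then $\varphi$ and $\nabla\varphi$ decay exponentially. If $f'(0)=0$, use $\varphi\leq C|x|^{2-N}$ and the interior gradient estimate on a ball of fixed radius $\ell$ about $x$. This gives
\[
|\nabla\varphi(x)|\leq C|x|^{2-N}\big(\ell^{-1}+\ell\,o(1)\big)\qquad\text{as }|x|\to\infty .
\]
Since $\ell$ is arbitrary, \eqref{eq:small} follows.

Now let $N=2$, and let $\bar\varphi(\rho)$ be the mean of $\varphi$ over $|x|=\rho$. Then $M(\rho)=-2\pi\rho\bar\varphi'(\rho)$. By monotonicity of $M$,
\begin{equation}\label{eq:mass}
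M(\rho)\log(\rho/R_0)\leq2\pi\big(\bar\varphi(R_0)-\bar\varphi(\rho)\big)\leq2\pi\delta .
\end{equation}
To bound the gradient, identify $\R^2$ with $\mathbb C$ and put $Q=(\partial_z\varphi)^2$ and $w=W(\varphi)$. The equation $\Delta\varphi=W'(\varphi)$ gives $\partial_{\bar z}Q=\frac12\partial_zw$. Both $Q$ and $w$ belong to $L^1\cap L^\infty$, by \eqref{eq:eqtails}. Hence $2Q$ is the Beurling transform of $w$:
\[
2Q(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{w(\xi)}{(z-\xi)^2}\,d\xi .
\]
For large $|z|$ we split this integral into three parts. The disc $|\xi-z|\leq|z|^{-2}$ contributes $O(|z|^{-2})$, since $w$ is Lipschitz. The annulus $|z|^{-2}\leq|\xi-z|\leq|z|/2$ contributes $O(|z|^{-2}\log|z|)$, since $|w|\leq C|z|^{-2}$ there by Lemma~\ref{lem:barrier}. The rest contributes $O(|z|^{-2})$, since $w\in L^1$. Thus
\[
|\nabla\varphi(x)|\leq C|x|^{-1}(\log|x|)^{1/2}\qquad\text{for large }|x| .
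\]
With \eqref{eq:round} and \eqref{eq:mass} we get $r(\epsilon)L_\epsilon m_\epsilon\leq C(\log r(\epsilon))^{-1/2}$, which proves \eqref{eq:small}.

\medskip\noindent{\bf Step 2: Symmetrization.}
Fix a direction and a small $\epsilon>0$. Write $v=v_\epsilon$ and $\rho=Kr(\epsilon)$. Since $v=0$ on the support of $\nu_\epsilon$,
\begin{equation}\label{eq:conv}
\frac12\int\big(|\nabla v|^2-|\nabla v^\theta|^2\big)\leq\int\nabla v\cdot\nabla(v-v^\theta)
=\int_{\{v>0\}}f(v+\epsilon)(v-v^\theta)\,dx+\int v^\theta\,d\nu_\epsilon .
\end{equation}
By equimeasurability, $\int_{B_\rho}W(v^\theta+\epsilon)=\int_{B_\rho}W(v+\epsilon)$. Taylor's formula and Proposition~\ref{prop:brock}, (b) then give
\[
\int_{B_\rho}f(v+\epsilon)(v-v^\theta)\,dx=O(\theta^2).
\]
On $\{v=0\}$ this integrand equals $-f(\epsilon)v^\theta\geq0$. So the first term on the right of \eqref{eq:conv} is at most $O(\theta^2)$.

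For the second term, apply (a) and (b) to $\min\{v,\epsilon'\}$ with $\epsilon'>0$. For small $\theta$ this gives, on $\{v=0\}$,
\[
v^\theta\leq\rho\,\theta\max\{|\nabla\varphi|:\ \epsilon\leq\varphi\leq\epsilon+\epsilon'\}.
\]
Letting $\theta\downarrow0$ and then $\epsilon'\downarrow0$, we obtain $D(v_\epsilon)\leq2Kr(\epsilon)L_\epsilon m_\epsilon$.

Finally, $v_\epsilon=\min\{v_\epsilon,\delta-\epsilon\}+v_\delta$. By (a), the Dirichlet integral splits accordingly, both before and after symmetrization. Hence (c) gives $0\leq D(v_\delta)\leq D(v_\epsilon)$. By \eqref{eq:small}, $D(v_\delta)=0$ in every direction.

Since $\max\varphi>\delta$, Proposition~\ref{prop:brock} shows that $\varphi$ is radial on some open annulus. If $\mathcal R$ is a rotation about its center, then $\varphi\circ\mathcal R-\varphi$ vanishes on this annulus and solves a linear Schr\"odinger equation with bounded potential. By unique continuation it vanishes on $\R^N$. The center lies in $B_{R_0}$, because the set where $\varphi$ is maximal does.
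\end{proof}

\subsubsection{The energy levels of the equilibria}

\begin{Prop}\label{prop:sard}
The set $\Sigma$ has Lebesgue measure zero.
\end{Prop}

\begin{proof}
Let $\psi_\beta(r)$ be the radial solution of $\Delta\psi+f(\psi)=0$ with $\psi_\beta(0)=\beta$. Let $\mathcal G$ be the bounded set of those $\beta$ for which $\psi_\beta$ is a translate of a nonzero element of $\Eq$. By Lemma~\ref{lem:sym}, $\Sigma\subset\{0\}\cup\{E(\psi_\beta):\beta\in\mathcal G\}$. In view of Lemma~\ref{lem:null} in the Appendix, it is enough to prove for each $\alpha\in\mathcal G$ that
\begin{equation}\label{eq:flat}
E(\psi_\beta)-E(\psi_\alpha)=o(|\beta-\alpha|)\qquad\text{as }\beta\to\alpha,\ \beta\in\mathcal G .
\end{equation}

For $\beta\in\mathcal G$ and $r\geq2R_0$ we have $0<\psi_\beta<\delta$, so $r^{N-1}\psi_\beta'$ is nondecreasing there. Since $\psi_\beta$ decays, $\psi_\beta'<0$ on $[2R_0,\infty)$. Put $s_0=\psi_\alpha(3R_0)$. For all real $\beta$ near $\alpha$ there is a radius $\rho_\beta$ near $3R_0$ with $\psi_\beta(\rho_\beta)=s_0$, and $\beta\mapsto\rho_\beta$ is $C^1$.

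Define
\[
A(\beta)=\int_0^{\rho_\beta}\big(\tfrac12\psi_\beta'^2+W(\psi_\beta)-W(s_0)\big)r^{N-1}\,dr,\qquad
P_\beta=\tfrac12\rho_\beta^{2N-2}\psi_\beta'(\rho_\beta)^2 .
\]
We differentiate $A$, integrate by parts, and use $\partial_\beta\psi_\beta=-\psi_\beta'\,\partial_\beta\rho_\beta$ at $r=\rho_\beta$. The result is
\begin{equation}\label{eq:A}
A'(\beta)=-P_\beta\,\frac{d}{d\beta}\Gamma(\rho_\beta).
\end{equation}

For $\beta\in\mathcal G$ near $\alpha$, describe the tail of $\psi_\beta$ by the function $y_\beta(s)=\Gamma(\psi_\beta^{-1}(s))$, $0<s\leq s_0$. Define $H$ by $H(\Gamma(r))=r^N/N$. Then $H'(\Gamma(r))=r^{2N-2}$, so $H$ is convex. A change of variables and Fubini's theorem give
\[
\frac{E(\psi_\beta)}{|\mathbb S^{N-1}|}=A(\beta)+J(\beta),\qquad
J(\beta)=\int_0^{s_0}\Big(-\frac1{2y_\beta'}+g\,H(y_\beta)\Big)ds .
\]
In these variables the radial equation reads $\Pi_\beta'=gH'(y_\beta)$, where $\Pi_\beta=1/(2y_\beta'^2)$. Note that $\Pi_\beta(s_0)=P_\beta$.

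Since $g\geq0$, the integrand of $J$ is convex in $(y,y')$ for $y'<0$. Its value at $y_\beta$ minus its value at $y_\alpha$ is therefore at least
\[
\Pi_\alpha(y_\beta'-y_\alpha')+gH'(y_\alpha)(y_\beta-y_\alpha)=\big(\Pi_\alpha(y_\beta-y_\alpha)\big)' .
\]
We check that $\Pi_\alpha(y_\beta-y_\alpha)\to0$ as $s\downarrow0$. If $N\geq3$, then $\Pi_\alpha$ is bounded and both $y_\alpha$ and $y_\beta$ tend to $\Gamma(\infty)<\infty$. If $N=2$, then $y_\beta-y_\alpha$ is bounded by Lemma~\ref{lem:barrier}, (iii). Also $\Pi_\alpha\to0$, because $\Pi_\alpha$ is monotone and $y_\alpha\to\infty$.

Integrating, and then exchanging $\alpha$ and $\beta$, we find
\[
P_\alpha\big(\Gamma(\rho_\beta)-\Gamma(\rho_\alpha)\big)\leq J(\beta)-J(\alpha)\leq P_\beta\big(\Gamma(\rho_\beta)-\Gamma(\rho_\alpha)\big).
\]
Since $P_\beta\to P_\alpha$, this and \eqref{eq:A} prove \eqref{eq:flat}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:plane} and \ref{thm:neg}}

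Part (a) of Theorem~\ref{thm:plane} follows from Proposition~\ref{prop:pos} and Theorem~\ref{thm:abs}, since there $\Sigma=\{0\}$.

We turn to Theorem~\ref{thm:neg}. If $N=2$ and $f$ vanishes on an interval $[0,\delta']$, part (a) gives $\Omega=\{0\}$. Otherwise the standing assumptions of Section~\ref{sec:neg} hold. Propositions~\ref{prop:negtails} and \ref{prop:sard} allow us to apply Theorem~\ref{thm:abs}, so $\Omega=\Eq$. If $0\in\Omega$ then $\Omega=\{0\}$, because all small positive constants are supersolutions. If $0\notin\Omega$, Lemma~\ref{lem:sym} applies to every element of $\Omega$. This proves Theorem~\ref{thm:neg}, and with it part (b) of Theorem~\ref{thm:plane}.

For part (c), suppose first that $0\in\Omega$. If $f\geq0$ on some $[0,\delta]$, then (a) applies. If not, there are $s_k\downarrow0$ with $f(s_k)<0$. These constants are supersolutions, so again $\|u(t)\|_\infty\to0$. If instead $0\notin\Omega$, then $\liminf_{t\to\infty}\|u(t)\|_\infty>0$. Lemma~\ref{lem:meas} provides an element of $\Eq$, and it must be positive. \qed

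\appendix
\section*{Appendix: functions which are flat on a set}
\setcounter{section}{1}\setcounter{Lem}{0}

We include a proof of the following classical fact, in the form used above.

\begin{Lem}\label{lem:null}
Let $\mathcal G\subset\R$ be bounded and let $k:\mathcal G\to\R$. Suppose that for every $\alpha\in\mathcal G$ we have $k(\beta)-k(\alpha)=o(|\beta-\alpha|)$ as $\beta\to\alpha$ in $\mathcal G$. Then $k(\mathcal G)$ has measure zero.
\end{Lem}

\begin{proof}
Let $\mathcal G\subset[-\ell,\ell]$ with $\ell\in\mathbb N$, and fix $\epsilon>0$. Let $\mathcal G_n$ be the set of $\alpha\in\mathcal G$ such that $|k(\beta)-k(\alpha)|\leq\epsilon|\beta-\alpha|$ for all $\beta\in\mathcal G$ with $|\beta-\alpha|\leq1/n$. Covering $[-\ell,\ell]$ by $2\ell n$ intervals of length $1/n$ shows that $k(\mathcal G_n)$ has outer measure at most $2\ell\epsilon$. The sets $\mathcal G_n$ increase to $\mathcal G$, and Lebesgue outer measure is continuous along increasing unions. So $k(\mathcal G)$ has outer measure at most $2\ell\epsilon$, and $\epsilon$ was arbitrary.
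\end{proof}

\end{document}
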